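\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Sharp nonexistence, symmetry and classification results for entire solutions to $k$-Hessian equations with general weights}
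\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-convex solutions on the whole space to the problem
\begin{equation}\label{P}\tag{$\hat P$}
\begin{cases}
S_k(D^2w)=\rho(x)(-w)^q,\\
w<0,
\end{cases}
\end{equation}
where $n>2k$ and $q>k$. For $\rho=|x|^\sigma$, $\sigma>-2k$, we prove that a solution exists if and only if
$q\ge q^*(k,\sigma)=\frac{(n+2)k+\sigma(k+1)}{n-2k}$.
No symmetry and no condition at infinity are assumed. This is the $k$-Hessian version of the H\'enon--Lane--Emden conjecture. The nonexistence part holds for general, possibly nonradial, weights under a Pohozaev-type condition on $x\cdot D\rho/\rho$, and it follows from a universal local energy estimate. The main tool is a lower bound for the flux of momentum through a hyperplane, obtained by maximizing the solution over segments symmetric about that hyperplane. The same tool gives radial symmetry for decreasing weights. In particular, for $-2k<\sigma<0$ and $q=q^*(k,\sigma)$, every solution to \eqref{P} is a Bliss function.
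\end{abstract}

\noindent 2020 Mathematics Subject Classification. Primary: 35B53; Secondary: 35B33, 35J60, 35B06.

\noindent{\em Keywords:} $k$-Hessian operator; Liouville theorem; H\'enon and Hardy weights; Critical exponents; Pohozaev identity; Radial symmetry.

\section{Introduction}

The aim of this paper is to find the exponents $q$ for which Problem \eqref{P} has a solution on $\Rn$, when nothing is assumed about its shape or its behavior at infinity. A second aim is to give conditions under which all solutions are radial, and to classify them at the critical exponent. Throughout, $k\ge1$, $n>2k$ and $q>k$.

For $k=1$, Problem \eqref{P} contains the Lane--Emden, H\'enon and Matukuma equations of stellar dynamics. For general $k$, its radial solutions have been studied by phase-plane methods. S\'anchez and Vergara \cite{SV} treated the weight $|x|^\sigma$, where the exponent
\begin{equation*}
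q^*(k,\sigma)=\frac{(n+2)k+\sigma(k+1)}{n-2k}
\end{equation*}
takes the place of Tso's critical exponent $q^*(k,0)$ \cite{Tso}. Do \'O, S\'anchez and Shamarova \cite{OSS} considered general radial weights and showed that the function $r\rho'(r)/\rho(r)$ governs the problem. They constructed entire radial solutions on the supercritical side and sorted them into $P_2$-, $P_3^+$- and $P_4^+$-solutions according to their decay. It is then natural to ask whether $q^*(k,\sigma)$ is the threshold for the partial differential equation itself, or only for its radial reduction.

For the Laplacian the answer is known. The case $\sigma=0$ is the theorem of Gidas and Spruck \cite{GS}. For the weighted conjecture see Phan and Souplet \cite{PS}, and for its proof by methods based on inversion in spheres see \cite{GW,DQ}. For $k\ge2$ there is no Kelvin transform. When $\rho\equiv1$, Phuc and Verbitsky \cite{PV} proved nonexistence for $q\le\frac{nk}{n-2k}$. Very recently Dai, Fu, Gui and Qin \cite{DFGQ} reached all $q<q^*(k,0)$ and classified the solutions for $q=q^*(k,0)$, again for $\rho\equiv 1$. They use a vector field whose divergence is coercive in that range. If $\sigma>0$ and $q^*(k,0)\le q<q^*(k,\sigma)$, there is a further obstacle. The equation with frozen weight has entire solutions, so the weighted result cannot be reduced to the unweighted one by blow-up.

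The same obstacle was overcome for the semilinear H\'enon--Lane--Emden system in \cite{OAI}. Our proof has the same outline as that work. The Pohozaev identity is localized with a field $\zeta(|x|)x$. The term containing $\zeta'$ is then shown to have a favorable sign, up to a small fraction of the energy, by a ``pressure inequality'' that involves averaging over nearly radial directions. In \cite{OAI}, the pressure inequality comes from writing the solution as a Newton potential and estimating the kernel on pairs of intervals. No such representation is available for $k\ge2$.

The new ingredient here is the following construction. Let $H$ be a hyperplane, let $x^H$ be the mirror image of $x$, and set
\begin{equation}\label{env}
u_H(x)=\max\{u(z):\ z\in[x,x^H]\}.
\end{equation}
If $u$ is a $k$-convex subsolution, then so is $u_H$, with the weight replaced by its minimum over the segment. Moreover, $u_H$ increases with the distance to $H$, and on $H$ it has the same Cauchy data as $u$, except for the sign of the normal derivative. The flux of momentum through $H$ does not depend on this sign. It can therefore be computed with $u_H$ in place of $u$, and for a monotone subsolution it has a sign. Combined with local estimates for Hessian integrals, this yields the pressure inequality for every $k$.

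To state our assumptions, define
\[
R(x)=\frac{x\cdot D\rho(x)}{\rho(x)},\qquad
l^*=\frac{(n-2k)(q+1)}{k+1}-n .
\]
Thus $q<q^*(k,\sigma)$ is equivalent to $\sigma>l^*$. In the first part of the paper, on nonexistence, we use:
\begin{itemize}
\item[$(\rho.1)$] $\rho\in C^1(\Rn\setminus\{0\})$, $\rho>0$, and $\rho(x)=O(|x|^{l})$ as $x\to0$ for some $l\in(-2k,0]$.
\item[$(\rho.2)$] There is $\Lambda>0$ such that $|x||D\rho(x)|\le\Lambda\rho(x)$ for $|x|\ge1$.
\item[$(\rho.3)$] $R(x)\ge l^*$ for all $x\neq0$, and $\liminf_{|x|\to\infty}R(x)>l^*$.
\end{itemize}
In the second part, on symmetry, $(\rho.3)$ is replaced by:
\begin{itemize}
\item[$(\rho.4)$] $\rho=\rho(|x|)$ is radial and strictly decreasing.
\end{itemize}
For $\rho=|x|^\sigma$ with $\sigma>-2k$, the outcome is shown in the table below. To our knowledge, the first two columns are new for $k\ge2$ and $\sigma\ne0$.

\begin{center}\small
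\begin{tabularx}{\textwidth}{|X|X|X|}
\hline
$k<q<q^*(k,\sigma)$ & $q=q^*(k,\sigma)$, $\sigma<0$ & $q\ge q^*(k,\sigma)$\\
\hline
no solution & only the Bliss functions & radial solutions exist\\
\hline
\end{tabularx}
\end{center}

The paper is organized as follows. Section \ref{sec2} contains the definitions, the facts quoted from the literature, and the main results. Section \ref{sec3} is devoted to nonexistence. We prove local estimates in Subsection \ref{useful}, the hyperplane inequality in Subsection \ref{flux}, the pressure inequality in Subsection \ref{press}, and the Liouville theorem in Subsection \ref{proofs}. Section \ref{sec4} deals with symmetry and classification, and ends with examples of weights. The Appendix collects what we need about radial solutions.

\section{Preliminaries and main results}\label{sec2}

For a symmetric matrix $M$, let $S_j(M)$ be the $j$-th elementary symmetric function of its eigenvalues, with $S_0=1$. Let $T_j(M)=\partial S_{j+1}/\partial M$ be the Newton tensors, with $T_{-1}=0$. Then
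\[
T_j=S_jI-T_{j-1}M,\qquad \tr(T_{j-1}M)=jS_j .
\]
We write $T_j(a,b)=T_ja\cdot b$, $S_j[u]=S_j(D^2u)$ and $T_j[u]=T_j(D^2u)$. For smooth $u$, the rows of $T_j[u]$ are divergence free.

The set $\overline\Gamma_k=\{M:S_1(M),\dots,S_k(M)\ge0\}$ is a convex cone containing the nonnegative matrices, and $S_j^{1/j}$ is concave on it for $1\le j\le k$. For $M,M'\in\overline\Gamma_k$,
\begin{equation}\label{garding}
0\le T_j(M)\le nS_j(M)I\ \ (j<k),\qquad
S_j(M+M')\ge S_j(M)\ \ (j\le k),\qquad
\tr(T_{k-1}(M)M')\ge0 .
\end{equation}
See \cite{CNS,Wang} for these facts.

A $C^2$ function is \emph{$k$-convex} if its Hessian lies in $\overline\Gamma_k$. A continuous function is $k$-convex if it is, locally, a uniform limit of such functions. It is then subharmonic, and it has a Hessian measure $\mu_k[u]$. This measure equals $S_k[u]\,dx$ for $u\in C^2$, is weakly continuous under locally uniform convergence, and satisfies $\mu_k[u+v]\ge\mu_k[u]+\mu_k[v]$; see \cite{TW1}. We use three further results. Below, $B_r$ is the ball of radius $r$ centered at the origin.
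\begin{itemize}
\item[(a)] \cite{CNS} If $g>0$ and $\varphi$ are smooth on $\overline B_r$, there is a $k$-convex $u\in C^\infty(\overline B_r)$ with $S_k[u]=g$ in $B_r$ and $u=\varphi$ on $\partial B_r$.
\item[(b)] \cite[Theorem 3.1]{TW1} If $u,v\in C(\overline B_r)$ are $k$-convex, $\mu_k[u]\ge\mu_k[v]$ in $B_r$ and $u\le v$ on $\partial B_r$, then $u\le v$ in $B_r$.
\item[(c)] \cite[Theorem 3.1]{TW2} If $u\le0$ is $k$-convex in $\Omega$ and $\Omega'\Subset\Omega$, then $\mu_k[u](\Omega')\le C\big(\int_\Omega|u|\big)^k$, where $C=C(n,k,\Omega',\Omega)$.
\end{itemize}

\begin{definition}
A \emph{solution} to \eqref{P} in an open set is a continuous, negative, $k$-convex function $w$ with $\mu_k[w]=\rho\,(-w)^q\,dx$. It is \emph{entire} if the open set is $\Rn$.
\end{definition}

In particular, classical $k$-convex solutions are solutions in this sense. Our main result is the following.

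\begin{theorem}[Liouville theorem]\label{liouville}
Assume $(\rho.1)$--$(\rho.3)$. Then Problem \eqref{P} has no entire solution.
\end{theorem}

\begin{corollary}\label{henon}
Let $\rho=|x|^\sigma$ with $\sigma>-2k$. Then Problem \eqref{P} has an entire solution if and only if $q\ge q^*(k,\sigma)$.
\end{corollary}

For $\sigma=0$ we recover, by a different method, the Liouville theorems of \cite{GS} and \cite{DFGQ}. Theorem \ref{liouville} follows from a local estimate that involves no boundary condition.

\begin{theorem}[Universal energy estimate]\label{energy}
Let $r,\kappa,\Lambda>0$ and let $\rho$ satisfy $(\rho.1)$ in $B_{3r}$. Assume that $R\ge l^*$ for $0<|x|\le r$, and that $R\ge l^*+\kappa$ and $|x||D\rho|\le\Lambda\rho$ for $r\le|x|\le2r$. Then every solution $w$ to \eqref{P} in $B_{3r}$ satisfies
\begin{equation}\label{univ}
\int_{B_r}(R-l^*)\,\rho\,|w|^{q+1}\,dx\le C\Big(r^{-l^*}\min_{r\le|x|\le2r}\rho\Big)^{-\frac{k+1}{q-k}},
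\end{equation}
where $C=C(n,k,q,\kappa,\Lambda)$.
\end{theorem}

We now turn to decreasing weights.

\begin{theorem}[On radial symmetry]\label{symm}
Assume $(\rho.1)$ and $(\rho.4)$. An entire solution $w$ to \eqref{P} is radial in each of the following cases:
\begin{itemize}
\item[(i)] $q<q^*(k,0)$, $(\rho.2)$ holds, and $r^{\frac{q-k}{k+1}-l^*}\rho(r)\to\infty$ as $r\to\infty$;
\item[(ii)] $w(x)=\lambda+o\big(|x|^{-\frac{n-2k-1}{k+1}}\big)$ as $|x|\to\infty$, for some constant $\lambda$;
\item[(iii)] $n=2k+1$ and $w$ is bounded.
\end{itemize}
\end{theorem}

Case (i) makes no assumption on $w$. It leads to the classification of the solutions to the Euler--Lagrange equation of the Hessian Hardy--Sobolev inequality studied in \cite{HK}. Put $c_{n,k}=\binom nk/n$.

\begin{corollary}\label{bliss}
Let $\rho=|x|^\sigma$, $-2k<\sigma<0$, and $q=q^*(k,\sigma)$. The entire solutions to \eqref{P} are exactly the Bliss functions
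\[
w_c(x)=-\Big[c_{n,k}(n+\sigma)\Big(\frac{n-2k}{k}\Big)^kc\Big]^{\frac1{q-k}}
\Big(c+|x|^{\frac{2k+\sigma}{k}}\Big)^{-\frac{n-2k}{2k+\sigma}},\qquad c>0 .
\]
\end{corollary}

For $k=1$, results of this type are classical. See \cite{CC} for the Hardy weight and \cite{Li} for the Matukuma equation in $\mathbb R^3$.

\begin{remark}
Neither half of $(\rho.3)$ can be dropped. For $\rho=|x|^{l^*}$, the first half holds and the Bliss functions are solutions. Next, let $q>q^*(k,0)$. The function $-(1+|x|^2)^{-\frac{n-2k}{2k}}$ solves \eqref{P} with a weight proportional to $(1+|x|^2)^{\beta/2}$, where $\beta=\frac{(n-2k)q}{k}-n-2>l^*$. So the second half holds and a solution exists. We do not treat the borderline case in which $R\ge l^*$, $R\not\equiv l^*$ and $\liminf_{|x|\to\infty}R=l^*$.
\end{remark}

\section{Nonexistence results for Problem \eqref{P}}\label{sec3}

We put $F(t)=|t|^{q+1}/(q+1)$, so that $DF(u)=-|u|^qDu$ for $u\le0$. The constants $C$ and the exponents $N$ may increase from line to line. Except in Lemma \ref{approx}, they depend only on $n,k,q$ and, where these appear, on $\kappa$ and $\Lambda$. In particular they do not depend on the parameter $\eps\in(0,1)$.

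\subsection{Useful results}\label{useful}

Let $\eta=(9-|x|^2)/6$ on $B_3$. Then $|D\eta|\le1$, and $\eta\ge5/6$ on $B_2$. For a nonpositive $k$-convex function $u\in C^\infty(\overline B_3)$ and integers $p\ge0$, $0\le j\le k$ with $p+j\le k+1$, define
\[
X_{p,j}=X_{p,j}(u)=\int_{B_3}\eta^{p+2j}|u|^{k+1-p-j}|Du|^pS_j[u]\,dx .
\]
Thus $X_{0,k}$ is a localized energy and $X_{0,0}=\int_{B_3}|u|^{k+1}$. The first lemma is a variant of the gradient estimates in \cite{TW2}.

\begin{lemma}\label{interp}
For every $\eps\in(0,1)$,
\[
X_{2,k-1}\le C(X_{0,k}+X_{0,0}),\qquad
X_{1,k-1}+X_{0,k-1}\le\eps X_{0,k}+C\eps^{-N}X_{0,0}.
\]
\end{lemma}

\begin{proof}
For $p\ge1$, define $Y_{p,j}$ like $X_{p,j}$, with $|Du|^{p-2}T_j(Du,Du)$ in place of $|Du|^pS_j$, and put $Y_{0,j}=0$. By \eqref{garding}, $0\le Y_{p,j}\le nX_{p,j}$ for $j<k$. For $1\le j\le k$ we have
\[
\dv\big(|Du|^pT_{j-1}Du\big)=(p+j)|Du|^pS_j-p|Du|^{p-2}T_j(Du,Du).
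\]
Multiply by $\eta^{p+2j}|u|^a$, where $a=k+1-p-j$, and integrate by parts. This gives
\begin{equation}\label{rec}
\big|(p+j)X_{p,j}-pY_{p,j}-aY_{p+2,j-1}\big|\le CX_{p+1,j-1},
\end{equation}
where the term with $a$ is absent if $a=0$. For $0\le j\le k-1$ set
\[
I_j=X_{k+1-j,j},\qquad Z_j=\sum_{p\le k-j}X_{p,j},
\]
and let $I=\sum_j I_j$, $Z=\sum_j Z_j$.

Young's inequality gives $Z_j\le\eps I_j+C\eps^{-N}X_{0,j}$. For $1\le j\le k-1$, \eqref{rec} with $p=0$ gives $X_{0,j}\le C(X_{2,j-1}+X_{1,j-1})\le CZ_{j-1}$. By induction on $j$,
\begin{equation}\label{ZI}
Z\le\eps I+C\eps^{-N}X_{0,0}.
\end{equation}

Next, \eqref{rec} with $a=0$ gives $I_j\le C(Y_{k+1-j,j}+I_{j-1})$ for $1\le j\le k-1$, while $I_0=Y_{k+1,0}$. For $0\le j\le k-1$, apply \eqref{rec} to the pair of indices $(k-1-j,\,j+1)$, for which $a=1$. The term $Y_{k-1-j,j+1}$ is nonnegative, since either $j+1<k$ or its first index is zero. Hence
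\[
Y_{k+1-j,j}\le C(X_{k-1-j,j+1}+X_{k-j,j})\le C(X_{0,k}+Z).
\]
It follows that $I\le C(X_{0,k}+Z)$. Together with \eqref{ZI}, this yields $I\le C(X_{0,k}+X_{0,0})$ and $Z\le\eps X_{0,k}+C\eps^{-N}X_{0,0}$. Finally, $X_{2,k-1}=I_{k-1}$ and $X_{1,k-1}+X_{0,k-1}=Z_{k-1}$.
\end{proof}

\begin{lemma}\label{pair}
Let $u,v\in C^\infty(\overline B_3)$ be $k$-convex with $u\le v\le0$. For every $\eps\in(0,1)$,
\[
X_{0,k}(v)\le\int_{B_3}\eta^{2k}|v|S_k[u]\,dx+\eps X_{0,k}(u)+C\eps^{-N}X_{0,0}(u).
\]
\end{lemma}

\begin{proof}
Let $u_t=(1-t)u+tv$ and $K=\max_{0\le t\le1}X_{0,k}(u_t)$. For $s,t\in[0,1]$, two integrations by parts give
\begin{align*}
\frac{d}{dt}\int\eta^{2k}|u_s|S_k[u_t]
&=-\int(v-u)\tr\big(T_{k-1}[u_t]D^2(\eta^{2k}u_s)\big)\\
&\le C\int|u|\big(\eta^{2k-1}|Du_s|+\eta^{2k-2}|u|\big)S_{k-1}[u_t].
\end{align*}
Here we used $0\le v-u\le|u|$ and $\tr(T_{k-1}[u_t]D^2u_s)\ge0$.

Let $\tau\in\{\frac13,\frac23\}$. Then $|u|\le3|u_\tau|$. Also $3u_\tau-u_t$ is a nonnegative combination of $u$ and $v$, so $S_{k-1}[u_t]\le3^{k-1}S_{k-1}[u_\tau]$. Moreover, $|Du_s|\le2|Du_{1/3}|+2|Du_{2/3}|$. The last integral is therefore at most $C\sum_\tau(X_{1,k-1}+X_{0,k-1})(u_\tau)$. We apply Lemma \ref{interp} and integrate over $t\in[0,s]$ to obtain
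\[
X_{0,k}(u_s)\le\int\eta^{2k}|u_s|S_k[u]+\eps K+C\eps^{-N}X_{0,0}(u).
\]
Taking $\eps=\frac12$ and maximizing in $s$, we find $K\le2X_{0,k}(u)+CX_{0,0}(u)$. The case $s=1$ now gives the lemma.
\end{proof}

The next lemma allows us to compute with smooth functions.

\begin{lemma}\label{approx}
Assume $(\rho.1)$. Let $w$ be a solution to \eqref{P} in a neighborhood of $\overline B_r$, and put $g=\rho|w|^q$. There are $k$-convex functions $w_j\in C^\infty(\overline B_r)$, with $w_j\le w$, such that:
\begin{itemize}
\item[(i)] $w_j\to w$ uniformly;
\item[(ii)] $S_k[w_j]\to g$ in $L^1(B_r)$, and uniformly away from the origin;
\item[(iii)] $gDw\in L^1_{\rm loc}(B_r)$, and $\int S_k[w_j]\,X\cdot Dw_j\to\int g\,X\cdot Dw$ for every bounded measurable vector field $X$ with compact support in $B_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose smooth functions $0<g_j\le C|x|^l$ on $\overline B_r$ converging to $g$ uniformly away from $0$, and smooth $\varphi_j$ converging to $w$ uniformly. Let $w_j$ solve the Dirichlet problem (a) with these data. Then (ii) holds.

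Fix $l'\in(-2k,l)$. The function $b=|x|^{2+l'/k}$ is continuous and $k$-convex, and $\mu_k[b]\ge c|x|^{l'}dx$ with $c>0$. There are numbers $t_j\to0^+$ such that $|g_j-g|\le c\,t_j^k|x|^{l'}$. Hence
\[
\mu_k[w_j+t_jb]\ge\mu_k[w],\qquad \mu_k[w+t_jb]\ge\mu_k[w_j],
\]
and (b) gives (i). Subtracting small constants, we arrange that $w_j\le w$.

The functions $w_j$ are subharmonic and uniformly bounded. By Caccioppoli's inequality, $Dw_j\rightharpoonup Dw$ in $L^2_{\rm loc}(B_r)$, and $\int_{B_t}|Dw_j|\le Ct^{n-1}$ for $t\le r/2$. Summing over dyadic annuli, $\int_{B_t}|x|^l|Dw_j|\le Ct^{n-1+l}$, and the same bound holds for $w$. Since $n-1+l>0$, (iii) follows.
\end{proof}

\subsection{The flux through a hyperplane}\label{flux}

Let $u$ and $\phi$ be smooth and let $\te\in\Sn$. Write $u_\te=\te\cdot Du$, $S=S_k[u]$ and $T=T_{k-1}[u]$. Define
\begin{align*}
V&=\phi\,\big(u_\te\,TDu-u\,TDu_\te+uS\,\te\big)+uu_\te\,TD\phi,\\
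\cQ_\te(u,\phi)&=2u_\te T(Du,D\phi)+uS\phi_\te+uu_\te\tr(TD^2\phi).
\end{align*}
Since $T$ is symmetric and divergence free, $\tr(TD^2u)=kS$, and $\tr(TD^2u_\te)=\partial_\te S$, we have the conservation law
\begin{equation}\label{law}
\dv V=(k+1)Su_\te\phi+\cQ_\te(u,\phi).
\end{equation}
If $u\in C^\infty(\overline B_3)$ is nonpositive and $k$-convex, then \eqref{garding} and Lemma \ref{interp} give
\begin{equation}\label{Qest}
\int_{B_2}|\cQ_\te(u,\phi)|\le C\|\phi\|_{C^2}\big(X_{0,k}(u)+X_{0,0}(u)\big).
\end{equation}

Let $H=\{x\cdot\te=c\}$ with $|c|<1$, and let $H^+=\{x\cdot\te>c\}$. We use orthonormal coordinates $(s,y)$, where $s=x\cdot\te-c$. For $\phi\in C_c^\infty(B_2)$, the flux through $H$ is
\begin{equation}\label{Bdef}
\cB_H(u,\phi):=-\int_HV\cdot\te\,dy=\int_{H^+}\big[(k+1)Su_\te\phi+\cQ_\te(u,\phi)\big]dx .
\end{equation}
The next lemma shows that it depends only on the restrictions of $u$ and $u_\te^2$ to $H$.

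\begin{lemma}\label{even}
Let $M=D_y^2u$. If $\phi_\te=0$ on $H$, then
\[
\cB_H(u,\phi)=-\int_H\Big\{\phi uS_k(M)+u_\te^2\Big[\phi S_{k-1}(M)+\tfrac12\tr\big(T_{k-2}(M)D_y^2(\phi u)\big)\Big]\Big\}dy .
\]
\end{lemma}

\begin{proof}
Let $b=D_yu_s$. Expanding the principal minors of $D^2u$, we get
\[
S=S_k(M)+u_{ss}S_{k-1}(M)-T_{k-2}(M)(b,b).
\]
Hence $T(\xi,\te)=S_{k-1}(M)\xi_s-T_{k-2}(M)(b,\xi_y)$ for every vector $\xi=(\xi_s,\xi_y)$. In particular, $S-T(Du_\te,\te)=S_k(M)$. Therefore, on $H$,
\[
V\cdot\te=\phi uS_k(M)+\phi u_s^2S_{k-1}(M)-\tfrac12T_{k-2}(M)\big(D_y(u_s^2),D_y(\phi u)\big).
\]
We integrate the last term by parts, using that $T_{k-2}(M)$ is divergence free in $y$.
\end{proof}

For the rest of this subsection, $u\in C^\infty(\overline B_6)$ is nonpositive and $k$-convex. Since $|x^H|\le|x|+2$, formula \eqref{env} defines $u_H$ on $B_4$. Clearly $u\le u_H\le0$, $u_H=u$ on $H$, and $u_H$ is nondecreasing in $s$ on $H^+$.

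\begin{lemma}\label{envelope}
The function $u_H$ is Lipschitz and semiconvex in $B_4$. For almost every $x\in B_4$ there is $z\in[x,x^H]$ such that
\[
u_H(x)=u(z),\quad|\partial_\te u_H(x)|=|u_\te(z)|,\quad
D^2u_H(x)\in\overline\Gamma_k,\quad S_k(D^2u_H(x))\ge S_k[u](z).
\]
\end{lemma}

\begin{proof}
We have $u_H(s,y)=\max_{|t|\le1}u(ts,y)$, a maximum of functions with uniformly bounded $C^2$ norms. This proves the first assertion. By Alexandrov's theorem, $u_H$ is twice differentiable at almost every $x\notin H$. Fix such a point, and let $z$ realize the maximum in \eqref{env}. Define
\[
\tilde u(x')=\begin{cases}
u(x')&\text{if }z=x,\\
u(x'^H)&\text{if }z=x^H,\\
u(x'+z-x)&\text{otherwise.}
\end{cases}
\]
In the third case $z$ is interior to the segment, so $x'+z-x\in[x',x'^H]$ for $x'$ close to $x$. Thus in every case $\tilde u\le u_H$ near $x$, with equality at $x$. It follows that $Du_H(x)=D\tilde u(x)$ and $D^2u_H(x)\ge D^2\tilde u(x)$. The matrix $D^2\tilde u(x)$ has the same eigenvalues as $D^2u(z)$, and $|\tilde u_\te(x)|=|u_\te(z)|$. We conclude by \eqref{garding}.
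\end{proof}

We abbreviate the admissible errors by
\[
\cE_\eps(u)=\eps\int_{B_6}|u|S_k[u]\,dx+\eps^{-N}\int_{B_6}|u|^{k+1}dx .
\]

\begin{proposition}[Hyperplane inequality]\label{hyper}
Let $\phi\in C_c^\infty(B_2)$ be nonnegative, with $\phi_\te=0$ on $H$. Let $G\ge0$ be continuous in $B_4$, and suppose that $G(x)\le S_k[u](z)$ whenever $z\in[x,x^H]$ and $u(z)=u_H(x)$. Then, for every $\eps\in(0,1)$,
\[
\cB_H(u,\phi)\ge(k+1)\int_{H^+}G\,\partial_\te u_H\,\phi\,dx
-C\|\phi\|_{C^2}\Big(\int_{B_3}|u_H|S_k[u]\,dx+\cE_\eps(u)\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Regularization.} Let $\gamma$ be a smooth probability density with compact support in $B_1\cap\{z\cdot\te>0\}$. For $0<\delta<1$ write $f^\delta(x)=\int f(x+\delta z)\gamma(z)\,dz$, and put $v^\delta=(u_H)^\delta$. Then $u^\delta\le v^\delta\le0$ on $\overline B_3$, and $v_\te^\delta\ge0$ on $H^+\cap B_3$.

By semiconvexity, the distributional Hessian of $u_H$ is the sum of its pointwise Hessian and a nonnegative matrix-valued measure. The cone $\overline\Gamma_k$ is convex and $S_k^{1/k}$ is concave on it. So Lemma \ref{envelope} and Jensen's inequality show that $v^\delta$ is $k$-convex and that
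\[
S_k[v^\delta]\ge\big((G^{1/k})^\delta\big)^k .
\]
As $\delta\to0$, the right-hand side tends to $G$ uniformly on $B_2$, and $v^\delta_\te\to\partial_\te u_H$ in $L^1(B_2)$. Also $u^\delta\to u$ in $C^2(\overline B_3)$. Apply \eqref{Bdef} and \eqref{Qest} to $v^\delta$, and Lemma \ref{pair} to the pair $u^\delta\le v^\delta$. We obtain the asserted inequality with $\liminf_{\delta\to0}\cB_H(v^\delta,\phi)$ on the left-hand side.

\emph{Step 2: $\cB_H(v^\delta,\phi)\to\cB_H(u,\phi)$.} By Lemma \ref{envelope}, $\partial_su_H(s,y)=|u_s(0,y)|+O(s)$ almost everywhere in $H^+$. Hence $(v_\te^\delta)^2\to u_\te^2$ uniformly on $H\cap B_3$.

The functions $v^\delta(0,\cdot)$ converge uniformly to the smooth function $u(0,\cdot)$, and they become convex after adding a fixed multiple of $|y|^2$. So their gradients converge locally uniformly, and all minors of their Hessians are bounded in $L^1_{\rm loc}$. Each minor is the divergence of a sum of products of a first derivative and a minor of lower order. By induction on the order, the minors converge weakly as measures to those of $D_y^2u(0,\cdot)$.

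Finally,
\[
\tr\big(T_{k-2}(M)D_y^2(\phi u)\big)=(k-1)\phi S_{k-1}(M)+2T_{k-2}(M)(D_yu,D_y\phi)+u\tr\big(T_{k-2}(M)D^2_y\phi\big).
\]
Thus the integrand in Lemma \ref{even} is a linear combination of minors of $M$, whose coefficients are continuous functions of $(y,u,D_yu,u_\te^2)$ with compact support in $y$. For $v^\delta$ these coefficients converge uniformly, and the claim follows.
\end{proof}

\subsection{The pressure inequality}\label{press}

Given $u$ and a weight $\rho$, define the normal stress in the direction $\te\in\Sn$ by
\[
\cA(\te)=|u|S_k[u]-(k+1)\rho F(u)-2u_\te\,T_{k-1}[u](Du,\te).
\]
At each point, $\cA$ is the restriction to $\Sn$ of a quadratic form. It has no pointwise sign, but it is almost nonnegative on average.

\begin{proposition}\label{pressure}
Let $u\in C^\infty(\overline B_6)$ be negative and $k$-convex, with $S_k[u]\ge\rho|u|^q$, where $\rho>0$ and $|D\rho|\le\Lambda\rho$ in $B_6$. Let $m\in C_c^\infty(B_1)$ be nonnegative and let $\xi$ be a smooth unit vector field on $B_1$, with $\|m\|_{C^2}+\|\xi\|_{C^2}\le\Lambda$. Then
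\[
\int_{B_1}m\,\cA(\xi)\,dx\ge-C\,\cE_\eps(u)\qquad\text{for every }\eps\in(0,1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A fixed direction.} Fix $\te$ and a nonnegative $\psi\in C_c^\infty(B_1)$. Let $\chi\in C_c^\infty(-1,1)$ be nonnegative and equal to $1$ near $0$. For $H=H(\te,c)=\{x\cdot\te=c\}$ with $|c|<1$, put
\[
\phi_c(x)=\psi(x-s\te)\chi(s),\qquad s=x\cdot\te-c .
\]
Then $\phi_c\in C_c^\infty(B_2)$. On $H$ we have $\phi_c=\psi$ and $D\phi_c=D\psi-\psi_\te\te$. Integrate the first expression in \eqref{Bdef} with respect to $c$, and use $\int\psi u\,T(Du_\te,\te)=-\int u_\te T(D(\psi u),\te)$. This gives
\begin{equation}\label{slices}
\int_{-1}^1\cB_H(u,\phi_c)\,dc=\int\psi\big(|u|S-2u_\te T(Du,\te)\big)-\int uu_\te\,T(2D\psi-\psi_\te\te,\te).
\end{equation}
By Lemma \ref{interp}, the last integral is bounded in absolute value by $C\|\psi\|_{C^2}\cE_\eps(u)$.

Let $\rho_H(x)=\min_{[x,x^H]}\rho$. Then $\rho_H\le\rho$ with equality on $H$, and $\log\rho_H$ is $\Lambda$-Lipschitz. Proposition \ref{hyper} applies with $G=\rho_H|u_H|^q$, and
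\[
\int_{H^+}G\,\partial_\te u_H\,\phi_c=\int_H\psi\rho F(u)\,dy+\int_{H^+}F(u_H)\,\partial_\te(\rho_H\phi_c).
\]
Since $\rho_H|u_H|^q\le\rho|u|^q\le S$, the last term is bounded in absolute value by $C\|\psi\|_{C^2}\int_{B_3}|u_H|S$. Integrating in $c$ and using \eqref{slices}, we get
\begin{equation}\label{fixed}
\int\psi\,\cA(\te)\ge-C\|\psi\|_{C^2}\big(\mathcal D(\te)+\cE_\eps(u)\big),\qquad
\mathcal D(\te)=\int_{-1}^1\!\int_{B_3}|u_{H(\te,c)}|\,S\,dx\,dc .
\end{equation}

\emph{Step 2: $\mathcal D$ is small on average.} Fix $x\in B_3$ and write $x^H=x+t\te$, where $t=2(c-x\cdot\te)$. For $|t|\le\eps$ we use $|u_H(x)|\le|u(x)|$. For $|t|>\eps$ we use $|u_H(x)|\le|u(x+t\te)|$ and pass to polar coordinates centered at $x$. We obtain
\[
\int_{\Sn}\int_{-1}^1|u_{H(\te,c)}(x)|\,dc\,d\te\le C\eps|u(x)|+C\eps^{1-n}\int_{B_6}|u| .
\]
By (c), $\int_{B_3}S\le C(\int_{B_6}|u|)^k$. Hence, by H\"older's inequality,
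\begin{equation}\label{Dsmall}
\int_{\Sn}\mathcal D(\te)\,d\te\le C\cE_\eps(u).
\end{equation}

\emph{Step 3: A variable direction.} For an integer $J\ge1$, let
\[
\psi(x,\te)=\frac{m(x)\,(\xi(x)\cdot\te)^{2J}}{\int_{\Sn}\omega_1^{2J}d\omega}.
\]
The denominator is at least $cJ^{-n}$, so $\|\psi(\cdot,\te)\|_{C^2}\le CJ^{n+2}$. The ratio of $\int\omega_1^{2J+2}$ to $\int\omega_1^{2J}$ equals $\frac{2J+1}{2J+n}$. Therefore
\[
\int_{\Sn}\psi(x,\te)\,\cA(\te)\,d\te=m\,\frac{2J\cA(\xi)+\tr\cA}{2J+n}.
\]
By Lemma \ref{interp}, $\int_{B_1}|\tr\cA|\le C\int_{B_6}(|u|S+|u|^{k+1})$. Apply \eqref{fixed} to $\psi(\cdot,\te)$, integrate in $\te$, and use \eqref{Dsmall}. For every $\eps'\in(0,1)$ this gives
\[
\int m\,\cA(\xi)\ge-\frac CJ\int_{B_6}\big(|u|S+|u|^{k+1}\big)-CJ^{n+2}\cE_{\eps'}(u).
\]
It remains to take $J=\lceil1/\eps\rceil$ and $\eps'=\eps^{n+3}$, and to increase $N$.
\end{proof}

\subsection{Proofs of Theorems \ref{liouville} and \ref{energy}}\label{proofs}

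\begin{proof}[Proof of Theorem \ref{energy}]
\emph{Step 1: Normalization.} Let $\rho_r=\min_{r\le|x|\le2r}\rho$. The function $(r^{2k}\rho_r)^{\frac1{q-k}}w(rx)$ solves \eqref{P} with the weight $\rho(rx)/\rho_r$. By the definition of $l^*$,
\begin{equation}\label{scale}
r^{n-2k}(r^{2k}\rho_r)^{-\frac{k+1}{q-k}}=(r^{-l^*}\rho_r)^{-\frac{k+1}{q-k}} .
\end{equation}
So we may assume $r=1$ and $\rho_r=1$. We must show that $\Phi(1)\le C$, where
\[
\Phi(t)=\int_{B_t}(R-l^*)\rho|w|^{q+1}dx,\qquad1\le t\le2 .
\]

Fix $1\le a<b\le2$, and put $d=b-a$ and $A=\{a<|x|<b\}$. Let $\zeta=\zeta(|x|)$ be smooth and nonincreasing, equal to $1$ for $|x|\le a+d/3$ and to $0$ for $|x|\ge b-d/3$, with $|\zeta^{(i)}|\le Cd^{-i}$ for $i\le3$. Set $m=-|x|\zeta'\ge0$ and $\xi=x/|x|$.

Let $u=w_j$ be given by Lemma \ref{approx} on $B_2$. On $A$ we have $S_k[u]\ge\rho_j|u|^q$, where $\rho_j=(1-\eps_j)\rho$ and $\eps_j\to0$. We take $j$ large, and form $\cA$ with the weight $\rho_j$.

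\emph{Step 2: The localized Pohozaev identity.} Integrate \eqref{law} with $\te=e_i$ and $\phi=x_i\zeta$, and sum over $i$. We use $D(\zeta x)=\zeta I-m\,\xi\otimes\xi$ and
\[
\int\zeta\,T(Du,Du)=k\int\zeta|u|S-\int u\,T(Du,D\zeta).
\]
The result is
\begin{multline}\label{poho}
(k+1)\int\big(\zeta S\,x\cdot Du+m\rho_jF(u)\big)-(n-2k)\int\zeta|u|S\\
\le-\int m\,\cA(\xi)+\frac C{d^2}\int_{\supp D\zeta}|u||Du|S_{k-1}[u].
\end{multline}

Let $h=d/20$. Cover $\supp D\zeta$ by balls $B_{h/2}(x_i)$, centered on this set, such that the balls $B_{6h}(x_i)\subset A$ have bounded overlap. Take nonnegative $\chi_i\in C_c^\infty(B_h(x_i))$ with $\sum\chi_i=1$ on $\supp D\zeta$ and $|D^\nu\chi_i|\le Ch^{-\nu}$ for $\nu\le2$. After rescaling $B_h(x_i)$ to $B_1$, the functions $hm\chi_i$ and the field $\xi$ have uniformly bounded $C^2$ norms. On each ball, we apply Proposition \ref{pressure} to the first term on the right of \eqref{poho} and Lemma \ref{interp} to the second. Summing over $i$, we see that the right-hand side of \eqref{poho} is at most
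\[
\frac Cd\Big(\eps\int_A|u|S+\eps^{-N}d^{-2k}\int_A|u|^{k+1}\Big).
\]

\emph{Step 3: Passage to the limit.} By Lemma \ref{approx}, as $j\to\infty$,
\[
\int\zeta S\,x\cdot Du\to-\int\zeta\rho\,x\cdot DF(w)=\int\big((n+R)\zeta-m\big)\rho F(w).
\]
To justify the last equality, integrate by parts outside $B_t$. The boundary term is $O(t^{n+l})$, and $n+R>0$, so we can let $t\to0$ by monotone convergence. This also shows that $\Phi(2)<\infty$. Thus the left-hand side of \eqref{poho} tends to
\[
\int\zeta\Big(\frac{k+1}{q+1}(n+R)-(n-2k)\Big)\rho|w|^{q+1}
=\frac{k+1}{q+1}\int\zeta(R-l^*)\rho|w|^{q+1}\ge\frac{k+1}{q+1}\Phi(a).
\]
We have proved that
\[
\Phi(a)\le\frac{C\eps}d\int_A\rho|w|^{q+1}+C\eps^{-N}d^{-2k-1}\int_A|w|^{k+1}.
\]

\emph{Step 4: Iteration.} On $A$ we have $\rho\ge1$, and $\int_A\rho|w|^{q+1}\le\Phi(b)/\kappa$. Choose $\eps$ to be a small multiple of $d$. Since $q>k$, Young's inequality applied to the last integral yields
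\[
\Phi(a)\le\tfrac12\Phi(b)+C(b-a)^{-N}\qquad\text{for all }1\le a<b\le2 .
\]
Fix $\tau\in(0,1)$ with $2\tau^N>1$, and use this inequality along the radii $2-\tau^i$, $i\geq 0$. As $\Phi(2)<\infty$, we obtain $\Phi(1)\le C\sum_{i\ge0}(2\tau^N)^{-i}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that $w$ is an entire solution. By $(\rho.3)$, there are $\kappa>0$ and $r_0\ge1$ such that $R\ge l^*+\kappa$ for $|x|\ge r_0$. Integrating along rays, we get $\rho(x)\ge c|x|^{l^*+\kappa}$ there. Theorem \ref{energy} applies for every $r\ge r_0$, with the same constant, and gives
\[
\int_{B_r}(R-l^*)\rho|w|^{q+1}\le Cr^{-\kappa\frac{k+1}{q-k}}\to0\qquad(r\to\infty).
\]
This is impossible, because the integrand is nonnegative everywhere and positive for $|x|\ge r_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{henon}]
Here $R\equiv\sigma$. If $\sigma>l^*$, Theorem \ref{liouville} applies. If $\sigma\le l^*$, Lemma \ref{radial} in the Appendix provides a solution.
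\end{proof}

\section{Symmetry and classification of solutions to Problem \eqref{P}}\label{sec4}

\subsection{Solutions whose energy grows sublinearly}

If $\rho$ is radially decreasing and $0\in H$, then $w_H$ is a subsolution of the same equation as $w$. This leads to the following criterion.

\begin{proposition}\label{crit}
Assume $(\rho.1)$ and $(\rho.4)$, and let $w$ be an entire solution to \eqref{P}. Suppose that, for some constant $\lambda\ge\sup w$,
\begin{equation}\label{sublin}
\int_{B_{2r}\setminus B_r}\Big(|w-\lambda|\,\rho|w|^q+r^{-2k}|w-\lambda|^{k+1}\Big)dx=o(r)\qquad(r\to\infty).
\end{equation}
Then $w$ is radial.
\end{proposition}

\begin{proof}
Summing \eqref{sublin} over dyadic annuli, we see that
\[
e(r):=\frac1r\int_{B_{6r}}\Big(|w-\lambda|\,\rho|w|^q+r^{-2k}|w-\lambda|^{k+1}\Big)dx\to0 .
\]
Let $H=\{x\cdot\te=0\}$, with coordinates $(s,y)$ centered at the origin. Let $\phi=\phi_0(|x|/r)$, where $\phi_0$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and has support in $[0,2)$. Then $\phi_\te=0$ on $H$. Let $\chi=\chi(y)$ be continuous, with values in $[0,1]$, and equal to zero near $y=0$.

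Take $w_j$ from Lemma \ref{approx} on $B_{6r}$, and put $u=w_j-\lambda\le0$. Every $z\in[x,x^H]$ satisfies $|y|\le|z|\le|x|$, so that $\rho(z)\ge\rho(x)$. Hence, for suitable $\eps_j\to0$, the function
\[
G=(1-\eps_j)\,\chi\,\rho\,|(w_j)_H|^q
\]
satisfies the hypothesis of Proposition \ref{hyper}, rescaled by the factor $r$. We use that proposition with $\eps=\frac12$ and $|u_H|\le|u|$, and we bound $\cB_H(u,\phi)$ from above by \eqref{Bdef} and \eqref{Qest}. This gives
\[
\int_{H^+}S_k[w_j]\,\partial_\te w_j\,\phi\ge\int_{H^+}G\,\partial_\te(w_j)_H\,\phi
-\frac Cr\int_{B_{6r}}\big(|u|S_k[u]+r^{-2k}|u|^{k+1}\big).
\]

For a negative function $v$ that is absolutely continuous on a line $y=\mathrm{const}\ne0$, we have
\[
\int_0^\infty\rho|v|^qv_s\,\phi\,ds=\rho\phi F(v)\big|_{s=0}-\int_0^\infty F(v)\,|\partial_s(\rho\phi)|\,ds ,
\]
because $\rho\phi$ is nonincreasing in $s$. If $v$ is bounded, both terms are $O(|y|^l)$, which is locally integrable in $y$ since $l>1-n$. We use this formula with $v=(w_j)_H$, let $j\to\infty$, and then let $\chi\uparrow1$. On the left-hand side we use Lemma \ref{approx}(iii) and the same formula with $v=w$. The terms on $H$ cancel, since $w_H=w$ there. We are left with
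\[
\int_{H^+}\big(F(w)-F(w_H)\big)\,|\partial_s(\rho\phi)|\,dx\le Ce(r).
\]
The integrand is nonnegative. Letting $r\to\infty$, we find that $w=w_H$ on $H^+\cap\{\rho'(|x|)<0\}$. By $(\rho.4)$ this set is dense in $H^+$. Hence $w(x)\ge w(x^H)$ for all $x\in H^+$. Since $\te$ is arbitrary, $w(x)\ge w(x')$ whenever $|x|=|x'|$.
\end{proof}

\subsection{Proofs of Theorem \ref{symm} and Corollary \ref{bliss}}

\begin{proof}[Proof of Theorem \ref{symm}]
In each case we verify \eqref{sublin}.

\emph{Case (i).} Take $\lambda=0$. The assumptions say that $l^*<0$ and that
\[
\omega(r):=\big(r^{-l^*}\rho(r)\big)^{-\frac{k+1}{q-k}}=o(r).
\]
Fix $\delta\in(0,\frac16)$ with $6\delta\Lambda\le|l^*|/2$. Let $|x_0|\ge2$ and $t=\delta|x_0|$. By $(\rho.2)$, the weight $\tilde\rho(x)=\rho(|x_0+x|)$ is comparable to $\rho(|x_0|)$ in $B_{3t}$, and it satisfies $|x||D\tilde\rho|\le\frac12|l^*|\tilde\rho$ there. So Theorem \ref{energy} applies to $w(x_0+\cdot)$ with $\kappa=|l^*|/2$, and it gives
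\[
\int_{B_t(x_0)}\rho|w|^{q+1}\le C\omega(|x_0|).
\]
A bounded number of such balls covers $B_{2r}\setminus B_r$. Thus the first term in \eqref{sublin} contributes $o(r)$. For the second term, we use \eqref{scale} and the pointwise bound
\[
r^{-2k}|w|^{k+1}\le\rho|w|^{q+1}+r^{-2k}(r^{2k}\rho)^{-\frac{k+1}{q-k}}.
\]

\emph{Case (ii).} By the maximum principle, $u=w-\lambda\le0$. Let $A_r=B_{3r}\setminus\overline B_{r/2}$. By (c) and scaling, the left-hand side of \eqref{sublin} is at most
\begin{equation}\label{annulus}
Cr^{n-2k}\,\sup_{A_r}|u|\;\cdot\;r^{-n}\int_{A_r}|u|^k .
\end{equation}
The assumed decay makes this $o(r)$.

\emph{Case (iii).} Take $\lambda=\sup w$ and $u=w-\lambda$. Since $u$ is subharmonic, the mean of $|u|$ over $B_r(x_0)$ is at most $|u(x_0)|$, which can be made arbitrarily small. Hence the mean of $|u|$ over $B_r$ tends to $0$ as $r\to\infty$. As $u$ is bounded and $n-2k=1$, the quantity \eqref{annulus} is again $o(r)$.
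\end{proof}

\begin{proof}[Proof of Corollary \ref{bliss}]
Here $l^*=\sigma<0$, so every entire solution is radial by Theorem \ref{symm}(i). By Lemma \ref{radial}, it is determined by its value at the origin. Direct differentiation shows that each $w_c$ satisfies \eqref{inteq} below. Finally, $w_c(0)$ is a negative constant times $c^{-k/(q-k)}$, so it takes every value in $(-\infty,0)$.
\end{proof}

\subsection{Examples of weights}

\paragraph{Example 1: Homogeneous weights.} Let $\rho(x)=|x|^\sigma h(x/|x|)$, where $\sigma>-2k$ and $h\in C^1(\Sn)$ is any positive function. Then $R\equiv\sigma$, and there is no entire solution for $q<q^*(k,\sigma)$. If $h\equiv1$ and $\sigma<0$, all entire solutions are radial as long as $q<q^*(k,0)$ and $(n-2k-1)(q-k)<(k+1)(2k+\sigma)$.

\paragraph{Example 2: Weights of Matukuma type.} The weight $\rho=|x|^\beta/(1+|x|^\gamma)$, with $\beta\ge0$ and $\gamma>0$, is of the kind considered in \cite{OSS}. It satisfies $\beta-\gamma<R<\beta$. There is no entire solution for $q<q^*(k,\beta-\gamma)$, and there are radial ones for $q\ge q^*(k,\beta)$. If $\beta=0$, Theorem \ref{symm}(ii) shows that every solution with the $P_2$ decay $w=O(|x|^{-\frac{n-2k}{k}})$ is radial. If in addition $n=2k+1$, every bounded entire solution is radial, so the phase-plane reduction of \cite{OSS} loses no bounded solution.

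\appendix
\section{Appendix: The radial initial value problem}

The following lemma is standard (compare \cite{SV,OSS}). We include the proof in order to cover weights that are singular at the origin.

\begin{lemma}\label{radial}
Let $\rho$ be radial and satisfy $(\rho.1)$. For each $w_0<0$, there is at most one radial entire solution to \eqref{P} with $w(0)=w_0$. If $R\le l^*$ everywhere, there is exactly one.
\end{lemma}

\begin{proof}
Let $g>0$ be continuous on $(0,\infty)$ and $O(r^l)$ at $0$. The function
\[
\mathcal Tg(r)=\int_0^r\Big(c_{n,k}^{-1}\,t^{k-n}\int_0^ts^{n-1}g(s)\,ds\Big)^{1/k}dt,\qquad r=|x|,
\]
is $k$-convex with Hessian measure $g\,dx$. For smooth positive $g$ this follows from the radial form $S_k[u]=c_{n,k}r^{1-n}(r^{n-k}(u')^k)'$, and the general case follows by approximation. By (b), a continuous negative radial function with $w(0)=w_0$ is therefore a solution if and only if
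\begin{equation}\label{inteq}
w=w_0+\mathcal T(\rho|w|^q).
\end{equation}
Since $q/k>1$, Minkowski's inequality in $L^k(s^{n-1}\rho\,ds)$ gives, for bounded $w_1,w_2$ on a bounded interval,
\[
\big|\mathcal T(\rho|w_1|^q)-\mathcal T(\rho|w_2|^q)\big|(r)\le C\int_0^rt^{1+l/k}\sup_{[0,t]}|w_1-w_2|\,dt .
\]
Here $1+l/k>-1$. So \eqref{inteq} has a unique solution, which is increasing and can be continued as long as it is negative. For this solution, let
\[
P(r)=\frac{c_{n,k}}{k+1}\,r^{n-k}(w')^k\big(krw'+(n-2k)w\big)+r^n\rho F(w).
\]
Then $P(0^+)=0$ and $P'=(R-l^*)\,r^{n-1}\rho F(w)$. If $R\le l^*$, it follows that $P\le0$. At a first zero of $w$ we would have $P>0$. Hence $w<0$ on $[0,\infty)$.
\end{proof}

\end{document}
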